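\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bm}{{\bf m}}

\begin{document}

\title[Even pairs and Rees algebras of cover ideals]{Colorings of perfect graphs, even pairs, and the equations of Rees algebras of cover ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a perfect graph with cover ideal $J$. We prove that $J$ has relation type at most two if and only if the stable set ring of $G$ is defined by quadrics, if and only if $G$ contains no even antihole and no odd prism. This settles a conjecture of Ohsugi, Shibata and Tsuchiya. The main step is a coloring theorem: in a graph with no odd hole, no antihole and no odd prism, any two $k$-colorings are Kempe equivalent. That theorem would follow from the 1993 conjecture of Everett and Reed that these graphs are perfectly contractile. We show that the conjecture of Everett and Reed is false, by constructing such a graph on $24$ vertices with no even pair.
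\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine the perfect graphs whose cover ideals have Rees algebras defined in degree two, and to decide whether these graphs can always be colored by contracting even pairs.

Let $G$ be a finite simple graph on $V=\{x_1,\dots,x_n\}$, and let $R=\Bbbk[x_1,\dots,x_n]$ for a field $\Bbbk$. Write $\bm_W=\prod_{x\in W}x$ for $W\subseteq V$. We study the \textbf{cover ideal} and the \textbf{stable set ring}
\[ J=(\bm_W \mid W \text{ is a vertex cover of } G),\qquad
\Bbbk[G]=\Bbbk[\bm_St \mid S \text{ is a stable set of } G]. \]
The Rees algebra $R[Jt]$ is a quotient of a polynomial ring over $R$, with a variable $T_W\mapsto \bm_Wt$ for each minimal vertex cover $W$. The ideal $J$ has \textbf{relation type at most two} if the kernel is generated by forms of degree at most two in the $T_W$. The ring $\Bbbk[G]$ is \textbf{quadratic} if its toric ideal is generated by quadrics.

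Our starting point is the work of Francisco, H\`a and Van Tuyl \cite{FHVT}. They expressed the primary decomposition of $J^s$ through colorings of expansions of $G$, and deduced that $G$ is perfect exactly when every $J^s$ has the saturated chain property for associated primes. Their aim was to understand perfect graphs algebraically. The decomposition of $J^s$ records which expansions have $s$-colorings. The equations of $R[Jt]$ record how these colorings are related, and they single out a class with a long history in perfect graph theory.

Two nonadjacent vertices form an \textbf{even pair} if every induced path between them has even length. Identifying them does not change the chromatic number. Following Bertschi \cite{Bertschi}, a graph is \textbf{perfectly contractile} if each induced subgraph can be reduced to a clique by repeatedly identifying even pairs. Let $\A$ be the class of graphs with no odd hole, no antihole and no odd prism (see Section~\ref{s.prelim}). Perfectly contractile graphs belong to $\A$; see \cite{Survey,LMR}. We consider three questions.

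\begin{enumerate}
\item (Even pairs) Is every graph in $\A$ perfectly contractile?
\item (Recoloring) Are any two $k$-colorings of a graph in $\A$ Kempe equivalent?
\item (Equations) For which perfect graphs is $\Bbbk[G]$ quadratic, and for which does $J$ have relation type at most two?
\end{enumerate}

Everett and Reed conjectured in 1993 that the answer to (1) is yes \cite{Reed,Survey}. Their conjecture has been proved for planar graphs \cite{LMR}, for claw-free graphs \cite{LM}, and by Maffray and Trotignon for graphs with no prism \cite{MT}. A noncomplete graph in $\A$ is also known to have an even pair if it has no hole of length four \cite{CMSS} or no balanced skew partition \cite{ACT}. Our first theorem disproves the conjecture.

\begin{theorem}[Theorem~\ref{counterexample}]
There is a noncomplete graph in $\A$, on $24$ vertices, that has no even pair.
\end{theorem}

The same graph disproves a conjecture of Hougardy on minimal graphs without even pairs (Corollary~\ref{hougardy}).

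Bertschi \cite{Bertschi} showed that the $k$-colorings of a perfectly contractile graph are Kempe equivalent, so a positive answer to (1) would have settled (2). Although that route is closed, the conclusion is true.

\begin{theorem}[Theorem~\ref{kempe}]
If $G\in\A$, then for every $k$ any two $k$-colorings of $G$ are Kempe equivalent.
\end{theorem}

Instead of identifying vertices, the proof adds edges that respect a given coloring and keep the graph in $\A$. It relies on the theorem of Maffray and Trotignon, and on the Strong Perfect Graph Theorem together with some lemmas from its proof \cite{CRST}.

Concerning (3), Ohsugi, Shibata and Tsuchiya \cite{OST} conjectured that a perfect graph has a quadratic stable set ring if and only if it lies in $\A$. They proved necessity, and they proved sufficiency for Meyniel, perfectly orderable and clique separable graphs. Ohsugi and Tsuchiya \cite{OT} translated the problem into Kempe equivalence, treated further classes, and showed that it would follow from the conjecture of Everett and Reed. We prove it in full.

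\begin{theorem}[Theorem~\ref{algebra}]
Let $G$ be a perfect graph with cover ideal $J$. The following are equivalent:
\begin{enumerate}
\item $G$ has no even antihole and no odd prism.
\item For all $s$, any two $s$-colorings of any expansion of $G$ are Kempe equivalent.
\item $\Bbbk[G]$ is quadratic.
\item $J$ has relation type at most two.
\end{enumerate}
\end{theorem}

Combined with \cite{FHVT}, this characterizes $\A$ among all graphs by the powers of $J$ alone (Corollary~\ref{characterization}).

\section{Preliminaries: obstructions, recoloring, and perfect graphs}\label{s.prelim}

\subsection{Terminology from graph theory}

All subgraphs and all paths are induced, and we identify a set of vertices with the subgraph it induces. The \textbf{length} of a path is its number of edges, and $\omega$ denotes the clique number. Two disjoint sets are \textbf{complete} (resp., \textbf{anticomplete}) to each other if all (resp., no) edges between them are present. A vertex complete to $Y$ is \textbf{$Y$-complete}. The words \textbf{anticonnected}, \textbf{anticomponent} and \textbf{antipath} refer to connected sets, components and paths of the complementary graph. A \textbf{skew cutset} is a set $X\cup Y$ whose deletion leaves a disconnected graph, where $X$ and $Y$ are nonempty and complete to each other.

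A \textbf{hole} is an induced cycle of length at least four, and an \textbf{antihole} is the complement of a hole of length at least five. Two paths of positive length, one from $a$ to $b$ and one from $a'$ to $b'$, are \textbf{parallel} if they are disjoint and the edges between them are exactly $aa'$ and $bb'$. Three pairwise parallel paths $R_1,R_2,R_3$ form a \textbf{prism}. We always write $a_i$ and $b_i$ for the first and last vertex of $R_i$, so the prism has triangles $a_1a_2a_3$ and $b_1b_2b_3$. Parallel paths form a hole. Hence, in a graph with no odd hole, the lengths of $R_1,R_2,R_3$ have the same parity. The prism is \textbf{odd} or \textbf{even} if all three lengths are.

\begin{definition}
An \textbf{obstruction} is an odd hole, an antihole or an odd prism. The class $\A$ consists of the graphs that contain no obstruction.
\end{definition}

\begin{lemma}\label{obstruction}
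Let $O$ be an obstruction.
\begin{enumerate}
\item[(a)] $O$ is connected and anticonnected, and it has no skew cutset.
\item[(b)] There are no distinct vertices $u,v$ of $O$ with $N_O(u)\subseteq N_O(v)\cup\{v\}$.
\item[(c)] Every vertex of $O$ has an anticonnected neighborhood and at least two nonneighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
All of this is clear for holes of length at least five. Properties (a) and (b) are invariant under complementation, and the neighborhoods in an antihole are antipaths. In a prism, the union of two nonempty sets that are complete to each other is either a vertex with some of its neighbors or a hole of length four, and deleting such a set leaves a connected graph. The other assertions for prisms follow by inspection.
\end{proof}

For $w\in\N^n$, the \textbf{expansion} $G^w$ is obtained by replacing each $x_i$ with a clique of $w_i$ \textbf{shadows}. These graphs are the induced subgraphs of the $s$-th expansions of \cite{FHVT}. By Lemma~\ref{obstruction}(b), an obstruction contains at most one shadow of each vertex, so $\A$ is closed under expansion.

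\subsection{Kempe equivalence}

A \textbf{$k$-coloring} is a map $V\to\{1,\dots,k\}$ giving different colors to adjacent vertices. A \textbf{Kempe change} exchanges two colors on one component of the subgraph that carries those colors. Two $k$-colorings are \textbf{(Kempe) equivalent} if a sequence of Kempe changes joins them. It is the same to allow any step that alters only two color classes. In particular, if $G'$ is obtained from $G$ by adding edges or identifying nonadjacent vertices, then equivalent colorings of $G'$ give equivalent colorings of $G$.

\subsection{Results on perfect graphs}

We use five published results, stated here in the generality we need.

\begin{theorem}[Strong Perfect Graph Theorem \cite{CRST}]\label{spgt}
A graph is perfect if and only if it has no odd hole and no odd antihole. In particular, every graph in $\A$ is perfect.
\end{theorem}

\begin{theorem}[Maffray and Trotignon \cite{MT}]\label{artemis}
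A noncomplete graph in $\A$ with no prism has an even pair whose identification gives a graph in $\A$ with no prism.
\end{theorem}

\begin{lemma}[Roussel and Rubio \cite{RR}; see {\cite[2.1]{CRST}}]\label{rr}
Let $G\in\A$, let $t,t'$ be nonadjacent, and let $p_0\cdots p_r$ be a path in $G-\{t,t'\}$ of odd length $r\ge5$. Suppose that $p_0,p_r$ are the only common neighbors of $t,t'$ on the path. Then one of $t,t'$ has exactly the neighbors $p_0,p_1,p_r$ on the path, and the other has exactly the neighbors $p_0,p_{r-1},p_r$.
\end{lemma}

\begin{lemma}[{\cite[2.4]{CRST}}]\label{link}
Let $G\in\A$, and let $P_1,P_2,P_3$ be disjoint paths, where $P_i$ has an end $b_i$ and $b_ib_j$ is the unique edge between $P_i$ and $P_j$. A vertex outside these paths that has a neighbor in each of them is adjacent to at least two of $b_1,b_2,b_3$.
\end{lemma}

A vertex outside a prism is \textbf{major} for it if it has at least two neighbors in each triangle. A subset of the prism is \textbf{local} if it lies in one triangle or in one $R_i$. The \textbf{attachments} of a set $F$ in a disjoint set $H$ are the vertices of $H$ with a neighbor in $F$.

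\begin{theorem}[{\cite[10.1]{CRST}}]\label{jump}
Let $R_1,R_2,R_3$ form a prism in $G\in\A$. Let $F$ be a connected set, disjoint from the prism, which contains no major vertex and whose set of attachments is not local. Then $F$ contains a path $f_1\cdots f_r$, $r\geq 1$, for which one of the following holds, up to permuting the $R_i$ and exchanging the triangles.
\begin{enumerate}
\item[(I)] $r\ge2$, and the edges between the path and the prism are exactly $f_1a_i$ and $f_rb_i$, either for $i=1,2$ or for $i=1,2,3$.
\item[(II)] The edges between the path and $R_2\cup R_3$ are exactly $f_1a_2$ and $f_1a_3$. Moreover $f_r$, and no other vertex of the path, has a neighbor in $R_1-a_1$.
\end{enumerate}
\end{theorem}

The statement in \cite{CRST} has one more outcome, in which $G$ contains the line graph of a bipartite subdivision of the complete graph on four vertices. This cannot happen in $\A$. Two branch vertices of the subdivision lie on the same side of the bipartition. They are joined by three internally disjoint, not necessarily induced, paths of even length, and the edges of these paths form an odd prism in the line graph.

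\section{A counterexample to the conjecture of Everett and Reed}

Let $\Pi$ be the even prism with paths $a_tc_tb_t$ for $t=1,2,3$. Its holes have length six, its only prism is itself, and its degrees are at most three. Hence $\Pi\in\A$. Divide $\Pi-a_3$ into the neighbors and nonneighbors of $a_3$:
\[ Y=\{a_1,a_2,c_3\},\qquad K=\{c_1,c_2,b_1,b_2,b_3\}. \]

\begin{definition}
Take three disjoint copies $Y^i\cup K^i$ of $\Pi-a_3$, indexed by $i\in\Z/3\Z$. For all $i\ne j$, add every edge between $Y^j$ and $Y^i\cup K^i$, with the six exceptions
\[ b_1^i\,c_3^{i+1}\quad\text{and}\quad b_2^i\,c_3^{i+2}\qquad (i\in\Z/3\Z). \]
Call the resulting graph $\Gamma$.
\end{definition}

The sets $Y^i$ are pairwise complete and the sets $K^i$ are pairwise anticomplete. For $i\ne j$, exactly one vertex of $K^i$ is not $Y^j$-complete, and its neighbors in $Y^j$ are the adjacent vertices $a_1^j,a_2^j$. For every other $x\in K^i$, the set $Y^j\cup K^j\cup\{x\}$ induces a copy of $\Pi$.

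\begin{theorem}\label{counterexample}
The graph $\Gamma$ belongs to $\A$ and has no even pair. In particular, it is not perfectly contractile.
\end{theorem}

\begin{proof}
Let $Z=Y^0\cup Y^1\cup Y^2$, and suppose that $O\subseteq\Gamma$ is an obstruction.

\noindent{\bf Case 1.} $O$ meets at most one of the sets $K^i$.

We may assume $O\subseteq Z\cup K^0$. Let $j\in\{1,2\}$. In $Z\cup K^0$, the only nonneighbor of $a_1^j$ or $a_2^j$ is $c_3^j$. By Lemma~\ref{obstruction}(c), neither $a_1^j$ nor $a_2^j$ is in $O$. The only remaining nonneighbor of $c_3^j$ is $b_j^0$, so $c_3^j\notin O$ as well. Thus $O\subseteq Y^0\cup K^0$, contradicting $\Pi\in\A$.

\noindent{\bf Case 2.} $O$ meets at least two of the sets $K^i$.

Now $O\cap Z$ is a cutset of $O$. By Lemma~\ref{obstruction}(a), it is nonempty and lies in a single $Y^j$. Let $i\ne j$ be such that $O$ meets $K^i$. Then $O\cap K^i$ contains a $Y^j$-complete vertex $x$. Otherwise it would be a single vertex whose neighbors in $O$ form a clique, contrary to Lemma~\ref{obstruction}(b). Moreover $O\cap K^i=\{x\}$, since otherwise $\{x\}\cup(O\cap Y^j)$ is a skew cutset of $O$. By Lemma~\ref{obstruction}(b), there is only one such index $i$. Hence $O\subseteq Y^j\cup K^j\cup\{x\}\cong\Pi$, again a contradiction.

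So $\Gamma\in\A$. We now give a path of odd length between any two nonadjacent vertices. For $\{r,s,t\}=\{1,2,3\}$, the prism $\Pi$ contains the odd paths
\[ a_r\,a_s\,c_s\,b_s,\qquad c_r\,a_r\,a_s\,c_s,\qquad a_r\,a_t\,c_t\,b_t\,b_s\,c_s,\qquad b_r\,b_t\,c_t\,a_t\,a_s\,c_s. \]
They account for all nonadjacent pairs of $\Pi$ except the pairs $\{a_t,b_t\}$. Each $Y^i\cup K^i$ lies in a copy of $\Pi$, so only three kinds of pairs remain.
\begin{enumerate}
\item For $t=1,2$, the vertices $a_t^i$ and $b_t^i$ are joined by $a_t^i\;c_3^{i+t}\;b_3^i\;b_t^i$.
\item For $t=1,2$, the vertices $b_t^i$ and $c_3^{i+t}$ are joined by $b_t^i\;a_1^{i+t}\;a_1^i\;c_3^{i+t}$.
\item Let $u\in K^i$ and $v\in K^j$ with $i\neq j$. No vertex of $K$ is adjacent to both $a_1$ and $a_2$. Choose $y\in\{a_1^j,a_2^j\}$ nonadjacent to $v$ and $y'\in\{a_1^i,a_2^i\}$ nonadjacent to $u$. Then $u$ and $v$ are joined by $u\;y\;y'\;v$.
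\end{enumerate}
Each of these is an induced path of length three.
\end{proof}

Hougardy conjectured that every minimal noncomplete graph without an even pair is an odd hole, an antihole, or the line graph of a bipartite graph; see \cite{Survey}.

\begin{corollary}\label{hougardy}
Hougardy's conjecture is false.
\end{corollary}

\begin{proof}
Take a minimal noncomplete induced subgraph of $\Gamma$ with no even pair. It lies in $\A$, so it is not an odd hole or an antihole. It is not a line graph, because claw-free graphs in $\A$ are perfectly contractile \cite{LM}.
\end{proof}

\section{Adding vertices and edges: two reductions for colorings}

We first give two ways of adding a vertex without leaving $\A$. We then use them to add edges to a smallest graph with inequivalent colorings.

\begin{notation}
For disjoint $K,W\subseteq V$, let $G\langle K,W\rangle$ be the graph obtained from the subgraph $K\cup W$ by adding a new vertex whose neighborhood is $W$.
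\end{notation}

\begin{lemma}\label{cocontract}
Let $G\in\A$, and let $T,W,K$ be disjoint. Suppose that $T$ is nonempty, anticonnected and complete to $W$, and that no vertex of $K$ is $T$-complete. Then $G\langle K,W\rangle\in\A$.
\end{lemma}

\begin{proof}
If $|T|=1$, this graph is a subgraph of $G$. Otherwise, choose nonadjacent $t,t'\in T$ and replace them by one vertex $x$ adjacent to their common neighbors. The image of $T$ is anticonnected and has the same complete vertices as $T$. By induction, it suffices to prove that the new graph lies in $\A$.

Suppose it contains an obstruction $O$, necessarily through $x$, and let $D=N_O(x)$. Then $D$ is the set of common neighbors of $t,t'$ in $O-x$. We claim:
\begin{equation}\label{noedge}
\text{no edge $uu'$ of $O-x-D$ has $u$ adjacent to $t$ and $u'$ adjacent to $t'$.}
\end{equation}
Indeed, by Lemma~\ref{obstruction}, $D$ is anticonnected and each of $u,u'$ has a nonneighbor in $D$. So there is an antipath from $u$ to $u'$ with interior in $D$. Together with the antipath $u'\,t\,t'\,u$, it would form an antihole of $G$.

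If $O$ is an antihole, then $O-x-D$ is an edge. Each of $t,t'$ has a neighbor in it, since otherwise that vertex could replace $x$. This contradicts \eqref{noedge}. If $O$ is an odd hole of length at least seven, then by Lemma~\ref{rr} the path $O-x$ forms an odd prism with $t$ and $t'$.

So $O$ is an odd prism $R_1,R_2,R_3$, and we may assume $x\in R_1-b_1$. Let $R^a$ and $R^b$ be the parts of $R_1$ before and after $x$, with $R^a=\emptyset$ if $x=a_1$. Let $v\in\{t,t'\}$, and let $Q$ be the path from $v$ to $b_1$ in $\{v\}\cup R^b$.

Suppose first that all neighbors of $v$ in $R_2\cup R_3$ lie in $\{a_2,a_3\}$.
\begin{itemize}
\item If $v$ is adjacent to both, then $Q,R_2,R_3$ form a prism.
\item If $v$ is adjacent to neither, then $x\ne a_1$, and $R^a\cup\{v\}\cup R^b$ contains a path that forms a prism with $R_2,R_3$.
\item If $v$ is adjacent to $a_2$ only (or symmetrically to $a_3$ only), then $Q\cup R_2$ and $Q\cup\{a_2\}\cup R_3$ are holes of different parities.
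\end{itemize}
The two prisms are odd because $R_2$ is odd, so each alternative is impossible.

Thus $v$ has a neighbor in, say, $R_2-a_2$. It also has neighbors in $R^b$ and in $R_3\cup R^a$. By Lemma~\ref{link}, applied to these three paths, $v$ is adjacent to at least two of $b_1,b_2,b_3$. So each of $t,t'$ has a neighbor in $\{b_2,b_3\}$. Since $b_2,b_3\notin D$, this contradicts \eqref{noedge}.
\end{proof}

\begin{lemma}\label{contract}
Let $G\in\A$, and let $P,W,K$ be disjoint. Suppose that $P$ is connected and anticomplete to $K$, that every vertex of $W$ has a neighbor in $P$, and that every path with interior in $P$ between nonadjacent vertices of $W$ has even length. Then $G\langle K,W\rangle\in\A$.
\end{lemma}

\begin{proof}
Let $x$ be the new vertex, and suppose that $O$ is an obstruction through $x$. If $x$ has degree two in $O$, then $O$ is an odd hole or an odd prism. Replacing $x$ by an even path through $P$ gives an obstruction in $G$.

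Suppose that $O$ is an odd prism and $x=a_1$. Let $u$ be the neighbor of $x$ on $R_1$. Take a shortest path $u\,q_1\cdots q_m$ with all $q_h\in P$ such that $q_m$ has a neighbor in $\{a_2,a_3\}$. If $q_m$ is adjacent to both, then replacing $x$ by $q_m\cdots q_1$ gives a prism, which is odd because $R_2$ is. If $q_m$ is adjacent only to $a_2$, say, then the even path $u\,q_1\cdots q_m\,a_2$ forms an odd hole with $R_3$ and $R_1-x$.

It remains to treat an antihole of length at least seven. Write $O-x$ as an antipath $y_0y_1\cdots y_{r+1}$, with $y_1,\dots,y_r\in W$ and $y_0,y_{r+1}\in K$. Choose a path $y_i\,q_1\cdots q_m\,y_{i+1}$ with $1\le i<r$ and all $q_h\in P$, first minimizing $m$ and then minimizing $i$. By hypothesis $m$ is odd.

If $m=1$, take the maximal run of consecutive $y$'s adjacent to $q_1$ that includes $y_i,y_{i+1}$. This run, the two $y$'s bordering it, and $q_1$ form an antihole. So $m\ge3$. By our choice, $y_{i-1}$ has no neighbor among the $q_h$, and $y_{i+2}$ has none except possibly $q_1$. If $y_{i+2}$ is not adjacent to $q_1$, then
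\[ y_i\,q_1\cdots q_m\,y_{i+1}\,y_{i-1}\,y_{i+2} \]
is an odd hole. So $y_{i+2}$ is adjacent to $q_1$, and $i+2\le r$. By minimality of $m$, the vertex $y_{i+3}$ has no neighbor among the $q_h$ except possibly $q_m$. If it is adjacent to $q_m$, then $y_i\,q_1\cdots q_m\,y_{i+3}$ is an odd hole. Otherwise the paths $q_1\cdots q_m\,y_{i+1}$, $\;y_i\,y_{i+3}$ and $y_{i+2}\,y_{i-1}$ form an odd prism.
\end{proof}

\begin{definition}
A pair $(G,k)$ is a \textbf{minimal counterexample} if $G\in\A$ has two inequivalent $k$-colorings, and $G$ has the fewest nonadjacent pairs of vertices among all such pairs.
\end{definition}

A minimal counterexample has the following property.

\smallskip
\noindent$(*)$ \emph{If $G'\in\A$ is obtained from $G$ by adding at least one edge, then any two $k$-colorings of $G'$ are equivalent as colorings of $G$.}
\smallskip

Our first reduction builds on the way colorings are combined across star cutsets in \cite{Chvatal} and across balanced skew partitions in \cite[Section 4]{CRST}.

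\begin{lemma}\label{skew}
Let $(G,k)$ be a minimal counterexample. Let $X,Y,K_1,K_2$ partition $V$, with $X,Y$ nonempty and complete to each other and $K_1$ anticomplete to $K_2$. Suppose that $G\langle K_i,X\rangle$ and $G\langle K_i,Y\rangle$ lie in $\A$ for $i=1,2$. Then one of $K_1,K_2$ can be written as $K^X\sqcup K^Y$ with $X\cup K^X$ complete to $Y\cup K^Y$.
\end{lemma}

\begin{proof}
For an arbitrary partition $K_1=K^X\sqcup K^Y$, let $G'$ be obtained by adding all missing edges between $X\cup K^X$ and $Y\cup K^Y$. We claim that $G'\in\A$.

An obstruction $O$ in $G'$ contains a new edge, so it meets $K_1$. Being anticonnected, it also meets $K_2$. Then $O\cap(X\cup Y)$ is a cutset of $O$, so it is nonempty and misses one of $X,Y$; say it misses $X$. The new edge has an end $u\in K^X$, and $u$ is complete to $O\cap Y$. As $\{u\}\cup(O\cap Y)$ is not a skew cutset, $O\cap K_1=\{u\}$. Thus $O$ is a subgraph of $G\langle K_2,Y\rangle$, a contradiction. The same argument applies to partitions of $K_2$.

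Suppose the conclusion fails. Then every such $G'$ has more edges than $G$, and $(*)$ applies to it. Say that a $k$-coloring $c$ has \textbf{level} $s$ if $|c(Y)|\le s\le k-|c(X)|$. In that case choose $s$ colors that include $c(Y)$ and avoid $c(X)$, and let $U$ be the set of vertices with these colors. Let $c'$ be another coloring of level $s$, with corresponding set $U'$, and put
\[ U''=Y\cup(U\cap K_1)\cup(U'\cap K_2). \]
No clique meets both $K_1$ and $K_2$, so $\omega(U'')\le s$ and $\omega(V\setminus U'')\le k-s$. Since $G$ is perfect, it has a $k$-coloring $c''$ that uses disjoint sets of colors on $U''$ and $V\setminus U''$. Both $c$ and $c''$ are colorings of the graph $G'$ given by $K^Y=U\cap K_1$, so they are equivalent. Using $U'\cap K_2$, so are $c''$ and $c'$. Hence colorings with a common level are equivalent.

Finally, add to $G$ two nonadjacent vertices $z_X,z_Y$ with neighborhoods $X$ and $Y$. An obstruction through $z_Y$ misses $X$ by Lemma~\ref{obstruction}(b), and therefore misses $z_X$. By Lemma~\ref{obstruction}(a) it meets at most one $K_i$, so it lies in some $G\langle K_i,Y\rangle$. This is impossible, and the same holds for $z_X$. So the enlarged graph lies in $\A$.

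Expand $z_X$ and $z_Y$ to cliques of sizes $k-\omega(X)$ and $k-\omega(Y)$. The result is perfect and has clique number at most $k$. It gives a $k$-coloring of $G$ that uses only $\omega(X)$ colors on $X$ and $\omega(Y)$ colors on $Y$. This coloring shares a level with every other one. So all $k$-colorings are equivalent, a contradiction.
\end{proof}

The second reduction concerns a generalization of the $2$-joins of Cornu\'ejols and Cunningham \cite{CC}. As in their work, we count the colors on the boundary sets.

\begin{lemma}\label{join}
Let $(G,k)$ be a minimal counterexample. Then there is no partition $V=V_1\sqcup V_2$, with $V_i=A^i\sqcup B^i\sqcup C^i\sqcup M^i$, such that:
\begin{enumerate}
\item[(a)] the edges between $V_1$ and $V_2$ are precisely all pairs in $A^1\times A^2$, $B^1\times B^2$, $M^1\times V_2$ and $V_1\times M^2$;
\item[(b)] for $i=1,2$ there is a path $Q^i$ of even length from $A^i$ to $B^i$ with interior in $C^i$.
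\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there is. Every path from $A^i$ to $B^i$ with interior in $C^i$ is parallel to $Q^{3-i}$, and so has even length. To a coloring $c$ of $V_i$ we attach the sets of colors
\[ \mu_i=c(M^i),\quad \alpha_i=c(A^i\cup M^i),\quad \beta_i=c(B^i\cup M^i),\quad \nu_i=c(V_i). \]
Call $c$ \textbf{nested} on $V_i$ if one of $\alpha_i,\beta_i$ contains the other.

\smallskip
\noindent{\bf Step 1.} \emph{Every $k$-coloring of $G$ is equivalent to one that is nested on $V_1$.}

Suppose $g\in\alpha_1\setminus\beta_1$ and $h\in\beta_1\setminus\alpha_1$. Neither color occurs on $M^1\cup M^2$. Consider a shortest path from $A^1$ to $B^1$ colored with $g$ and $h$, if there is one. Its ends have colors $g$ and $h$, so its length is odd. But its interior either lies in $C^1$, or is a path from $A^2$ to $B^2$ with interior in $C^2$. In both cases its length is even. So there is no such path.

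Exchange $g$ and $h$ on all components of the two-colored subgraph that meet $A^1$. This replaces $g$ by $h$ in $\alpha_1$ and fixes $\beta_1$ and $\mu_1$. Repeating, we reach a nested coloring. The same procedure, carried out inside $V_i$, makes any coloring of $V_i$ nested without increasing $|\mu_i|$, $|\alpha_i|$, $|\beta_i|$ or $|\nu_i|$.

\smallskip
\noindent{\bf Step 2.} \emph{If two $k$-colorings of $G$ are nested on $V_i$ and partition $V_i$ in the same way, then they are equivalent.}

Let $i=1$, and let $c$ be one of the two colorings. Form $G'$ by joining all differently colored vertices of $V_1$, and by making $v\in V_1$ complete to $A^2$ if $c(v)\in\alpha_1$, to $B^2$ if $c(v)\in\beta_1$, and to $V_2$ if $c(v)\in\mu_1$. Both colorings are colorings of $G'$. At least one edge is new: if the ends of $Q^1$ have different colors they become adjacent, and otherwise its first vertex becomes complete to $B^2$. By $(*)$, it suffices to show that $G'\in\A$.

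In $G'$, vertices of $V_1$ with equal colors have equal neighborhoods. Those with different colors are adjacent and have nested neighborhoods in $V_2$. By Lemma~\ref{obstruction}(b), an obstruction contains at most one vertex $v$ of $V_1$, and it must contain one since $G\in\A$. This vertex is not complete to $V_2$. If its neighborhood in $V_2$ is $M^2$, $A^2\cup M^2$ or $B^2\cup M^2$, then a vertex of $Q^1$ can replace it, a contradiction. The remaining possibility, $A^2\cup B^2\cup M^2$, is excluded by Lemma~\ref{contract} with $P=Q^1$ and $K=C^2$.

\smallskip
\noindent{\bf Step 3.} \emph{There is a nested coloring $d$ of $V_2$ that minimizes $|\mu_2|$, $|\alpha_2|$, $|\beta_2|$ and $|\nu_2|$ simultaneously.}

Add to $V_2$ three pairwise nonadjacent vertices $z_W$, with neighborhoods $W=A^2\cup M^2$, $B^2\cup M^2$ and $M^2$. By Lemma~\ref{obstruction}(b), no obstruction contains the third together with one of the first two. The first two can be represented by the ends of $Q^1$, and the third by an interior vertex of $Q^1$. So this graph lies in $\A$. Expand each $z_W$ to a clique of size $\omega(V_2)-\omega(W)$, and color the resulting perfect graph with $\omega(V_2)$ colors. Then only $\omega(W)$ colors occur on each $W$. Step 1 makes this coloring of $V_2$ nested.

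\smallskip
Now let $c$ be a $k$-coloring of $G$, which we may take nested on $V_1$. By (a),
\[ |\mu_1|+|\nu_2|,\quad |\alpha_1|+|\alpha_2|,\quad |\beta_1|+|\beta_2|,\quad |\nu_1|+|\mu_2| \]
are all at most $k$. They remain so when the sets for $V_2$ are taken from $d$. On each side the four sets form a chain. Rename the colors of $c|_{V_1}$ so that its four sets are initial segments of $\{1,\dots,k\}$, and rename those of $d$ so that its four sets are final segments. The two colorings then combine into a $k$-coloring of $G$. By Step 2, it is equivalent to $c$, and also to every coloring that partitions $V_2$ as $d$ does. So all $k$-colorings are equivalent, a contradiction.
\end{proof}

\section{Even prisms and Kempe equivalence}

By Theorem~\ref{artemis}, the remaining difficulty is a graph that contains an even prism. We enlarge the prism as far as possible, following \cite[Section 10]{CRST}. Lemma~\ref{local} adapts the proof of \cite[10.6]{CRST} to allow major vertices, and Lemma~\ref{major} is a form of \cite[7.3]{CRST}.

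\begin{definition}
A \textbf{hyperprism} consists of three nonempty families $\RR_1,\RR_2,\RR_3$ of oriented paths of positive even length, called \textbf{rungs}, such that rungs from different families are parallel. A choice of one rung from each family is an \textbf{instance}. We write $A_i$, $B_i$ and $C_i$ for the sets of first, last and interior vertices of the rungs in $\RR_i$, and put
\[ S_i=A_i\cup B_i\cup C_i,\qquad A=\bigcup A_i,\qquad B=\bigcup B_i,\qquad H=\bigcup S_i. \]
\end{definition}

Adjacency to a rung of another family distinguishes $A_i$, $B_i$ and $C_i$, so the nine sets are disjoint. For $i\ne j$, the edges between $S_i$ and $S_j$ are all pairs in $A_i\times A_j$ and $B_i\times B_j$. In a graph of $\A$, any path parallel to a rung has even length. We may therefore assume that $\RR_i$ contains every path from $A_i$ to $B_i$ with interior in $C_i$. In particular, $A$ is anticomplete to $B$.

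For the next two lemmas, let $G\in\A$ and fix a hyperprism with $H$ maximal. Let $M$ be the set of vertices outside $H$ that are major for \emph{every} instance.

\begin{lemma}\label{local}
If $F\subseteq V\setminus(H\cup M)$ is connected, then its attachments in $H$ lie in one of $A,B,S_1,S_2,S_3$.
\end{lemma}

\begin{proof}
Let $F$ be a minimal set for which this fails. It has two attachments that lie in different sets $S_i$ and are not both in $A$ or both in $B$. Hence its attachments in some instance are not local. We will construct a hyperprism containing $H\cup F$, contrary to maximality.

In each case below, we divide the rungs into \emph{positive} and \emph{negative} ones, so that the sign of a rung is determined by its first vertex and also by its last vertex. Let $Q$, from $a$ to $b$, be positive, and let $Q'$, from $a'$ to $b'$, be a negative rung of the same family. Then
\begin{equation}\label{signs}
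\text{$Q,Q'$ are disjoint, and no edge except possibly $aa'$ and $bb'$ joins them.}
\end{equation}
Otherwise $Q\cup Q'$ would contain a rung from $a$ to $b'$ or from $a'$ to $b$.

\smallskip
\noindent{\bf Case 1.} Some $f\in F$ is major for some instance.

By minimality, $F=\{f\}$. We first note that if $f$ is not major for an instance but has a neighbor in each of its triangles, then all its neighbors there lie on one rung. If not, outcome (II) of Theorem~\ref{jump} holds. Up to symmetry, $f$ is then adjacent to $a_2,a_3,b_1$, and $\{f,b_1\}\cup R_2$ is an odd hole.

As $f\notin M$, it is major for an instance $(R_1,R_2,R_3)$ and not major for an instance that differs in one rung, say $(R_1',R_2,R_3)$. It has a neighbor in $\{a_2,a_3\}$ and one in $\{b_2,b_3\}$. By the remark above, we may assume that $f$ is anticomplete to $R_1'\cup R_3$. It is then adjacent to $a_1,b_1,a_2,b_2$.

Call a rung positive if $f$ is adjacent to both its ends, and negative if it is anticomplete to $f$. Any rung $Q$ forms an instance with one positive and one negative rung among $R_1,R_2,R_1',R_3$. If $f$ is major for that instance, $Q$ is positive, and otherwise $Q$ is negative by the remark. So every rung has a sign, and each sign occurs in at least two families.

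Take $Q,Q'$ as in \eqref{signs}. Outside their family, choose the last vertex $b^+$ of a positive rung and the first vertex $a^-$ of a negative rung. If $a$ and $a'$ were nonadjacent, then
\begin{equation}\label{oddhole}
a,\ F,\ b^+,\ Q' \text{ (from $b'$ to $a'$)},\ a^-
\end{equation}
would be an odd hole. So $aa'$ is an edge, and symmetrically so is $bb'$. Thus all rungs of opposite signs are parallel. The three families of the larger hyperprism are the positive rungs together with $a_1fb_1$, the negative rungs of $\RR_1$, and the other negative rungs.

\smallskip
From now on, no vertex of $F$ is major for any instance. Whenever the attachments of $F$ in an instance are not local, Theorem~\ref{jump} applies, and by minimality the path it provides is all of $F$. Write $F=f_1\cdots f_r$.

\smallskip
\noindent{\bf Case 2.} Outcome (I) holds for some instance $(R_1,R_2,R_3)$.

Call a rung positive if it is parallel to $F$, and negative if it is anticomplete to $F$. Then $R_1,R_2$ are positive, $R_3$ has a sign, and $r$ is odd. Any rung $Q$ forms an instance with two of $R_1,R_2,R_3$, at least one of which is positive. If the attachments in that instance are local, $Q$ is negative. Otherwise outcome (I) holds, because (II) requires two rungs with exactly one attachment each. So every rung has a sign.

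If negative rungs occur in at most one family, we can add $F$ to a family that contains them all. Otherwise each sign occurs in at least two families. The cycle \eqref{oddhole} again has odd length, so rungs of opposite signs are parallel as in Case 1. The new families are the negative rungs together with $F$, the positive rungs of $\RR_1$, and the other positive rungs.

\smallskip
\noindent{\bf Case 3.} Outcome (II) holds for every instance with nonlocal attachments.

Fix such an instance $(R_1,R_2,R_3)$, labeled as in (II). Let $P$ be the path from $f_1$ to $b_1$ in $F\cup(R_1-a_1)$. It contains $F$ and is parallel to $R_2$, so it has even length. Call a rung from $a$ to $b$ positive if its only edge to $F$ is $af_1$, and negative if its only edge to $F$ is $bf_r$. If all rungs of $\RR_2\cup\RR_3$ are positive, we can add $P$ to $\RR_1$. So assume that some $R_3'\in\RR_3$ is not positive.

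The attachments in $(R_1,R_2,R_3')$ are not local. By (II), two of these rungs are attached to $F$ only at their first vertices, or only at their last vertices, and to the same end of $F$. They cannot be $R_2$ and $R_3'$, since $R_3'$ is not positive. They cannot be $R_1$ and $R_2$, since $R_1-a_1$ contains an attachment. Hence $R_1$ and $R_3'$ are negative. So $P=f_1\cdots f_rb_1$, and $r$ is even.

Any rung $Q$ forms an instance with one positive and one negative rung among $R_2,R_3,R_1,R_3'$. Outcome (II) for that instance shows that $Q$ has a sign. Each sign occurs in at least two families. With $Q,Q',a^-,b^+$ as before, if $aa'$ is not an edge then $\{a,a^-\}\cup F\cup Q'$ is an odd hole. If $bb'$ is not an edge, then $\{b',b^+\}\cup F\cup Q$ is an odd hole. So rungs of opposite signs are parallel. The new families are the negative rungs together with $P$, the positive rungs of $\RR_2$, and the other positive rungs.
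\end{proof}

\begin{lemma}\label{major}
Every anticomponent $Y$ of $M$ is complete to at least two of $A_1,A_2,A_3$ and to at least two of $B_1,B_2,B_3$.
\end{lemma}

\begin{proof}
If not, then in some instance two vertices of one triangle are joined by an antipath with interior in $Y$. Take a shortest such antipath for that instance, say $a_1y_1\cdots y_ra_2$. The $y_h$ are major, so $r\ge2$, and each $y_h$ misses at most one of $b_1,b_2,b_3$. If every $b_i$ had a nonneighbor among the $y_h$, two of the $b_i$ would be joined by a shorter antipath. So some $b_i$ is complete to $\{y_1,\dots,y_r\}$, and $a_1y_1\cdots y_ra_2b_i$ is an antihole.
\end{proof}

\begin{theorem}\label{kempe}
If $G\in\A$, then for every $k$ any two $k$-colorings of $G$ are Kempe equivalent.
\end{theorem}

\begin{proof}
Let $(G,k)$ be a minimal counterexample. Clearly $G$ is not complete. Suppose it has no prism, and let $\{u,v\}$ be the even pair of Theorem~\ref{artemis}. If $u$ and $v$ have different colors, they lie in different components of the subgraph carrying those colors, and a Kempe change gives them the same color. The colorings in which they agree are all equivalent, by minimality applied to the graph with $u,v$ identified. This argument, due to Bertschi, gives a contradiction. So $G$ contains a prism, which is even.

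Fix a hyperprism with $H$ maximal, define $M$ as above, and fix an instance $(R_1,R_2,R_3)$. Use Lemma~\ref{local} to sort the components of $V\setminus(H\cup M)$. Let $L_A$ be the union of those whose attachments lie in $A$, including those with none. Let $L_B$ be the union of the others whose attachments lie in $B$. Each remaining component has its attachments in one $S_i$. Add these components to the corresponding $C_i$ to obtain $C_i^+$, and put $S_i^+=A_i\cup B_i\cup C_i^+$. Thus the outside neighbors of $C_i^+$, $L_A$ and $L_B$ lie in $A_i\cup B_i\cup M$, $A\cup M$ and $B\cup M$, respectively.

\smallskip
\noindent{\bf Step 1.} \emph{Every anticomponent $Y$ of $M$ is complete to at least two of $S_1^+,S_2^+,S_3^+$.}

Let $X$ be the set of $Y$-complete vertices, and let $U=V\setminus(X\cup Y)$. Then $U\cap M=\emptyset$. By Lemma~\ref{major}, $U$ meets at most one $A_i$ and at most one $B_i$. Hence each component of $U$ meets at most one $S_i^+$. Also $A_j\cup B_j\subseteq X$ for some $j$.

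For each component $K$ of $U$ there is a nonempty anticonnected $T\subseteq X$ such that no vertex of $K$ is $T$-complete. Indeed, if $K$ meets $S_j^+$, then $K\subseteq C_j^+$, and we take a single vertex of $X\cap(A\setminus A_j)$. Otherwise we take $T=\{a_j,b_j\}$, whose common neighbors lie in $S_j^+\cup M$. By Lemma~\ref{cocontract}, $G\langle K,Y\rangle\in\A$. An obstruction through the new vertex of $G\langle U,Y\rangle$ meets only one component of $U$, by Lemma~\ref{obstruction}(a). So $G\langle U,Y\rangle\in\A$. Lemma~\ref{cocontract}, with $Y$ as the anticonnected set, also gives $G\langle U,X\rangle\in\A$.

If $U$ meets two of the sets $S_i^+$, it is disconnected. Write $U=K_1\sqcup K_2$ with $K_1,K_2$ nonempty and anticomplete. Lemma~\ref{skew} applies. Its conclusion is impossible, since every vertex of $U$ has nonneighbors in both $X$ and $Y$. This proves Step 1.

\smallskip
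We can now write $M=M_1\sqcup M_2\sqcup M_3$, with $M_i$ complete to $S_j^+\cup M_j$ for all $j\ne i$. The sets $W_i=A_i\cup M_i$ are pairwise complete.

\smallskip
\noindent{\bf Step 2.} \emph{There is a partition $L_A=L_A^1\sqcup L_A^2$ with $W_1\cup L_A^1$ complete to $W_2\cup W_3\cup L_A^2$.}

We apply Lemma~\ref{skew} with
\[ X=W_1,\quad Y=W_2\cup W_3,\quad K_1=L_A,\quad K_2=C_1^+\cup C_2^+\cup C_3^+\cup B\cup L_B. \]
Neighborhoods in an obstruction are anticonnected. So, to verify the hypotheses, it suffices to show that $G\langle K_1,W_i\rangle$ and $G\langle K_2,W_i\rangle$ lie in $\A$ for each $i$. Fix $j\ne i$.

The set $P=C_i\cup B_i\cup B_j$ is connected and anticomplete to $L_A$, and every vertex of $W_i$ has a neighbor in $P$. The vertex $a_j$ is complete to $W_i$ and anticomplete to $P$. Hence any path through $P$ between nonadjacent vertices of $W_i$ forms a hole with $a_j$, and has even length. By Lemma~\ref{contract}, $G\langle K_1,W_i\rangle\in\A$.

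Suppose $O$ is an obstruction in $G\langle K_2,W_i\rangle$, and let $x\in O$ be the new vertex. Then $O$ meets $C_j^+$, since otherwise $a_j$ could replace $x$. The set $O\cap(B_j\cup M_i)$ separates $O\cap C_j^+$ from $x$.

If $O$ meets $B_j$, consider the cutset $O\cap(B\cup M_i)$. As $B_j$ is complete to $(B\setminus B_j)\cup M_i$ and $O$ has no skew cutset, this cutset lies in $B_j$. But then $O\cap(\{x\}\cup A_i\cup C_i^+)$ has no neighbor in the rest of $O$, although $O$ is connected.

So $O$ misses $B_j$. Take $v\in O\cap C_j^+$. It is complete to the cutset $O\cap M_i$, so Lemma~\ref{obstruction}(a) forces $O\cap C_j^+=\{v\}$. Now $N_O(v)\subseteq N_O(x)$, contrary to Lemma~\ref{obstruction}(b). Thus $G\langle K_2,W_i\rangle\in\A$.

The conclusion of Lemma~\ref{skew} cannot hold for $K_2$, because $b_3$ has the nonneighbors $a_1\in X$ and $a_2\in Y$. So it holds for $L_A$, which proves Step 2.

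\smallskip
By symmetry, $L_B=L_B^1\sqcup L_B^2$ with $B_1\cup M_1\cup L_B^1$ complete to $B_2\cup B_3\cup M_2\cup M_3\cup L_B^2$. Set
\begin{align*}
A^1&=A_1\cup L_A^1, & A^2&=A_2\cup A_3\cup L_A^2,\\
B^1&=B_1\cup L_B^1, & B^2&=B_2\cup B_3\cup L_B^2,\\
C^1&=C_1^+, & C^2&=C_2^+\cup C_3^+,\\
M^1&=M_1, & M^2&=M_2\cup M_3.
\end{align*}
With $Q^1=R_1$ and $Q^2=R_2$, this is a partition of the kind excluded by Lemma~\ref{join}. The contradiction completes the proof.
\end{proof}

\section{Application: an algebraic characterization of the class $\A$}

We first translate Kempe equivalence into algebra. The equivalence of (a) and (b) below is due to Ohsugi and Tsuchiya \cite{OT}. We include its short proof along with the statement for the Rees algebra.

\begin{lemma}\label{dictionary}
For any graph $G$ with cover ideal $J$, the following are equivalent:
\begin{enumerate}
\item[(a)] For all $w$ and $s$, any two $s$-colorings of $G^w$ are Kempe equivalent.
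\item[(b)] $\Bbbk[G]$ is quadratic.
\item[(c)] $J$ has relation type at most two.
\end{enumerate}
\end{lemma}

\begin{proof}
An \textbf{$s$-decomposition} of $w$ is a sequence of $s$ stable sets, possibly empty, that contains each $x_i$ exactly $w_i$ times. An \textbf{$s$-cover} of $w$ is a sequence of $s$ maximal stable sets that contains each $x_i$ at least $w_i$ times. A \textbf{move} changes at most two terms of a sequence.

The $s$-colorings of $G^w$ map onto the $s$-decompositions of $w$. Two colorings have the same image exactly when they differ by permuting shadows, and exchanging the colors of two shadows of one vertex is a Kempe change. Steps that alter two color classes correspond to moves. So (a) says that the $s$-decompositions of every $w$ are connected by moves.

A set of binomials generates a toric ideal if and only if its multiples connect the monomials in each fiber \cite[Chapter 5]{Sturmfels}. The fiber of $\mathbf{x}^wt^s\in\Bbbk[G]$ consists of the $s$-decompositions of $w$, up to order. So (a) and (b) are equivalent. The fiber of $\mathbf{x}^at^s\in R[Jt]$ consists of the choices of $s$ minimal vertex covers whose monomials have product dividing $\mathbf{x}^a$. Their complements are the $s$-covers of the vector with entries $w_i=\max\{s-a_i,0\}$. So (c) says that the $s$-covers of every $w$ are connected by moves.

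Every decomposition is contained termwise in a cover, and every cover contains a decomposition. Covers containing the same decomposition are connected, by changing one term at a time. Decompositions inside the same cover are connected, by transferring one vertex at a time between two terms. Decompositions that differ by a move lie in covers that differ by a move. Finally, covers that differ by a move contain decompositions that differ by a move: use the unchanged terms for as much of $w$ as possible. Hence the two connectivity statements are equivalent.
\end{proof}

\begin{theorem}\label{algebra}
Let $G$ be a perfect graph with cover ideal $J$. The following are equivalent:
\begin{enumerate}
\item $G$ has no even antihole and no odd prism.
\item For all $s$, any two $s$-colorings of any expansion of $G$ are Kempe equivalent.
\item $\Bbbk[G]$ is quadratic.
\item $J$ has relation type at most two.
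\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{dictionary} gives the equivalence of (2), (3) and (4).

$(1)\Rightarrow(2)$ A perfect graph satisfying (1) lies in $\A$, and so do its expansions. Apply Theorem~\ref{kempe}.

$(2)\Rightarrow(1)$ This is known from \cite{OST,OT}, and we recall the reason. An antihole of length $2s\ge6$ has exactly two partitions into $s$ stable sets, and they have no class in common. So it has inequivalent $s$-colorings.

Now take an odd prism. On each of its paths $v_0v_1\cdots v_\ell$, replace $v_1,v_3,\dots,v_{\ell-2}$ by two shadows each. In a $3$-coloring of this expansion, $v_0,v_2,\dots,v_{\ell-1}$ have the same color, so $a_i$ and $b_i$ have different colors. With indices modulo $3$, either every $b_i$ has the color of $a_{i+1}$, or every $b_i$ has the color of $a_{i-1}$. Both alternatives occur. A Kempe change fixes one color class, which determines the alternative, so the two kinds of colorings are inequivalent.
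\end{proof}

Recall that an ideal has the \textbf{saturated chain property} if each embedded prime contains an associated prime of height one less.

\begin{corollary}\label{characterization}
Let $G$ be a graph without isolated vertices, with cover ideal $J$. Then $G\in\A$ if and only if $J$ has relation type at most two and every power of $J$ has the saturated chain property.
\end{corollary}

\begin{proof}
By \cite[Theorem 5.9]{FHVT}, the condition on the powers holds exactly when $G$ is perfect. Apply Theorems~\ref{spgt} and~\ref{algebra}.
\end{proof}

\begin{corollary}
Every perfectly contractile graph has a quadratic stable set ring. The converse fails, even among perfect graphs.
\end{corollary}

\begin{proof}
Perfectly contractile graphs lie in $\A$, and so does the graph $\Gamma$ of Theorem~\ref{counterexample}.
\end{proof}

Our proof connects the fibers by quadratic moves, but it does not produce a Gr\"obner basis. We leave the following open.

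\begin{question}
Is $\Bbbk[G]$ Koszul for every $G\in\A$? In particular, is $\Bbbk[\Gamma]$ Koszul?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACT} T. Abrishami, M. Chudnovsky, and Y. Tang, \emph{Even pairs in Berge graphs with no balanced skew-partitions}, preprint (2023).

\bibitem{Bertschi} M. E. Bertschi, \emph{Perfectly contractile graphs}, J. Combin. Theory Ser. B \textbf{50} (1990), 222--230.

\bibitem{CMSS} M. Chudnovsky, F. Maffray, P. Seymour, and S. Spirkl, \emph{Even pairs and prism corners in square-free Berge graphs}, J. Combin. Theory Ser. B \textbf{131} (2018), 12--39.

\bibitem{CRST} M. Chudnovsky, N. Robertson, P. Seymour, and R. Thomas, \emph{The strong perfect graph theorem}, Ann. of Math. (2) \textbf{164} (2006), 51--229.

\bibitem{Chvatal} V. Chv\'atal, \emph{Star-cutsets and perfect graphs}, J. Combin. Theory Ser. B \textbf{39} (1985), 189--199.

\bibitem{CC} G. Cornu\'ejols and W. H. Cunningham, \emph{Compositions for perfect graphs}, Discrete Math. \textbf{55} (1985), 245--254.

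\bibitem{Survey} H. Everett, C. M. H. de Figueiredo, C. Linhares Sales, F. Maffray, O. Porto, and B. Reed, \emph{Even pairs}, in: Perfect Graphs, Wiley, 2001, 67--92.

\bibitem{FHVT} C. A. Francisco, H. T. H\`a, and A. Van Tuyl, \emph{Colorings of hypergraphs, perfect graphs, and associated primes of powers of monomial ideals}, J. Algebra \textbf{331} (2011), 224--242.

\bibitem{LM} C. Linhares Sales and F. Maffray, \emph{Even pairs in claw-free perfect graphs}, J. Combin. Theory Ser. B \textbf{74} (1998), 169--191.

\bibitem{LMR} C. Linhares Sales, F. Maffray, and B. Reed, \emph{On planar perfectly contractile graphs}, Graphs Combin. \textbf{13} (1997), 167--187.

\bibitem{MT} F. Maffray and N. Trotignon, \emph{A class of perfectly contractile graphs}, J. Combin. Theory Ser. B \textbf{96} (2006), 1--19.

\bibitem{OST} H. Ohsugi, K. Shibata, and A. Tsuchiya, \emph{Perfectly contractile graphs and quadratic toric rings}, Bull. Lond. Math. Soc. \textbf{55} (2023), 1264--1274.

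\bibitem{OT} H. Ohsugi and A. Tsuchiya, \emph{Kempe equivalence and quadratic toric rings}, preprint (2023).

\bibitem{Reed} B. Reed, \emph{Problem session on parity problems}, DIMACS Workshop on Perfect Graphs, Princeton, 1993.

\bibitem{RR} F. Roussel and P. Rubio, \emph{About skew partitions in minimal imperfect graphs}, J. Combin. Theory Ser. B \textbf{83} (2001), 171--190.

\bibitem{Sturmfels} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
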